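\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\Ahat}{\widehat A}
\newcommand{\T}{\mathbf T}
\newcommand{\M}{\mathsf M}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\LT}{\operatorname{lt}}

\title[Quantum minors in bosonic extensions]{Quantum minors and cluster
structures on bosonic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

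\begin{document}
\raggedbottom

\begin{abstract}
Bi proved that the standard $\mathbb Z[q^{\pm1/2}]$-form of the bosonic
extension algebra $\widehat A(b)$ is a quantum cluster algebra, for any
positive braid $b$ in any symmetrizable type. We give a short direct proof.
We construct quantum minors inside $\widehat A(b)$, derive their $T$-system
from the formula for the braid symmetries, and compare the two algebras by
leading terms. The argument needs no thickening, no crystals, and no
structure theory of CGL extensions. Bi's realization by a thickened word
follows as a corollary.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hernandez--Leclerc found the defining relations of the bosonic extension
$\Ahat$ in their presentation of quantum Grothendieck rings of type $ADE$
\cite{HL}. Each positive braid $b$ determines a subalgebra $\Ahat(b)$ with
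a PBW basis. It was introduced by Oh--Park in finite type \cite{OP} and by
Kashiwara--Kim--Oh--Park in symmetrizable type \cite{KKOP-braid}. A word
$\ii$ for $b$ also determines a quantum seed $\mathbf s(\ii)$. This paper
is about the identification of the standard integral form of $\Ahat(b)$
with the quantum cluster algebra of this seed, taken without inverses of
the frozen variables.

Qin established $T$-systems and standard bases for these cluster algebras
\cite{Qin-analogs}, and identified them with $\Ahat(b)$ in finite type
\cite{Qin-based}. Other proofs in type $ADE$ are given in
\cite{Bi-ADE,KKOP-III}. The general case is due to Bi
\cite[Theorem~1.2]{Bi}. That proof thickens $\ii$ to a reduced word for a
larger Cartan matrix and applies the Goodearl--Yakimov theorem on quantum
unipotent coordinate rings \cite{GY-integral}. The comparison with
$\Ahat(b)$ then uses the classification of homogeneous primes in CGL
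extensions, crystal operators to show that certain commutators are nonzero,
and the global basis to control their divisibility.

We prove the same theorem without leaving $\Ahat$. From the bosonic side we
use only the braid symmetries, the PBW basis and the Levendorskii--Soibelman
relation, all over the field. From the cluster side we use only the basic
properties of mutation and the Laurent phenomenon.

The first task is to show that the PBW generators are cluster variables. We
attach quantum minors to the intervals of $\ii$ and prove that they satisfy
a $T$-system. Degrees and commutation factors determine this relation up to
one scalar, and a rank-two computation shows that the scalar is a power of
$q^{1/2}$. Degrees and commutation factors also show that the $T$-system is
an exchange relation, so no mutated exchange matrix has to be computed.

The second task is to show that every cluster variable is an integral
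combination of PBW monomials. The Laurent property in the initial seed and
its neighbours forces the leading term of any element of the cluster algebra
to be that of an integral multiple of a PBW monomial. We subtract this
multiple and repeat.\\

\noindent
To state the results, put $\A=\mathbb Z[q^{\pm1/2}]$ and
$\K=\mathbb Q(q^{1/2})$. Fix a generalized Cartan matrix
$C=(c_{ij})_{i,j\in I}$ with $I$ finite, and positive integers $d_i$ with
$d_ic_{ij}=d_jc_{ji}$. For a positive word $\ii=(i_1,\ldots,i_r)$
representing $b$, let
\[
x_k=\T_{i_1}\cdots\T_{i_{k-1}}(f_{i_k,0})\qquad(1\le k\le r)
\]
be the PBW generators. The standard integral form $\Ahat_{\A}(b)$ is the
$\A$-span of the ordered monomials in the $x_k$. For $i\in I$ and an
interval $[k,l]$, Proposition~\ref{pro:minors} defines a minor
$D_i[k,l]\in\Ahat(b)$. The symbol $q^\bullet$ stands for an unspecified
integer power of $q^{1/2}$.

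\begin{theorem}[{Theorem~\ref{thm:T-system}}]
If $k<l$ and $i_k=i_l=i$, then
\[
D_i[k,l-1]\,D_i[k+1,l]
=q^\bullet D_i[k+1,l-1]\,D_i[k,l]
+q^\bullet\prod_{j\ne i}D_j[k+1,l-1]^{-c_{ji}}.
\]
\end{theorem}

\begin{theorem}[{Theorem~\ref{thm:main}}]\label{thm:intro-main}
For all $C$ and $\ii$ as above, sending the $k$th variable of
$\mathbf s(\ii)$ to $D_{i_k}[1,k]$ defines an isomorphism of $\A$-algebras
\[
\mathcal A_{\A}(\mathbf s(\ii))\xrightarrow{\sim}\Ahat_{\A}(b).
\]
Every $x_k$ is the image of a cluster variable, and
$\mathcal A_{\A}(\mathbf s(\ii))$ equals its upper cluster algebra.
No frozen variable is inverted in either algebra.
\end{theorem}

From Theorem~\ref{thm:intro-main} we also recover the realization theorem
\cite[Theorem~1.1]{Bi}, which was the main step of the original proof; see
Corollary~\ref{cor:thickening}.

Several devices below come from earlier work, although we prove what we use.
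The recursion for the minors is the prime recursion of Goodearl--Yakimov
\cite{GY-UFD}, and it rests on Cauchon's deletion of derivations
\cite{Cauchon}. Lemma~\ref{lem:rigidity} is a form of the invariant-center
lemma of \cite{Bi}. Using chains of intervals, and recognizing an exchange
column by its degree and commutation factors, are ideas of
\cite{GY-cluster}; the moves between chains are the box moves of
\cite{KKOP-III}. The $T$-system and the mutation sequence appear in
\cite{GLS} for reduced words in symmetric type, and in \cite{Qin-analogs}
for all word seeds. The latter paper also proves the equality with the
upper cluster algebra. The divisibility used in Lemma~\ref{lem:upper} is
that of \cite[Section~5]{BZ}. The saving over \cite{Bi} comes from
constructing the minors without any appeal to primality, and from
Lemmas~\ref{lem:monic} and~\ref{lem:upper}.

Section~\ref{sec:bosonic} sets up leading terms in $\Ahat(b)$.
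Section~\ref{sec:minors} treats the minors and their $T$-system, and
Section~\ref{sec:cluster} completes the proof of
Theorem~\ref{thm:intro-main}. Section~\ref{sec:thickening}, which is not
needed for that proof, deduces the comparison with a thickened word. Our
conventions for seeds are in Appendix~\ref{sec:appendix}.

\medskip
\noindent\textbf{Use of AI.}
This paper was written by an AI model, Claude. Its proofs have not been
refereed or verified by computer.

\section{Bosonic extension algebras}\label{sec:bosonic}

Put $q_i=q^{d_i}$ and $\zeta_i=1-q_i^2$. Let $W$ be the Weyl group, $Q$ the
root lattice, and $\mathsf P$ the group generated by $Q$ and the fundamental
weights $\varpi_i$. The $W$-invariant pairing
$\mathsf P\times Q\to\mathbb Z$ satisfies $(\alpha_i,\alpha_j)=d_ic_{ij}$
and $(\varpi_j,\alpha_i)=d_i\delta_{ij}$. We write $u\doteq v$ if
$u=q^\bullet v$. This notation never absorbs a sign.

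In a $Q$-graded algebra, $|u|$ is the degree of a homogeneous element, and
\[
[u,v]_q=uv-q^{-(|u|,|v|)}vu.
\]
Expanding both sides gives the identities
\begin{align}
[uv,z]_q&=u[v,z]_q+q^{-(|v|,|z|)}[u,z]_q\,v,\label{eq:Leibniz}\\
[u,[z,v]_q]_q&=[[u,z]_q,v]_q+q^{-(|u|,|z|)}z[u,v]_q
 -q^{-(|z|,|v|)}[u,v]_q\,z.\label{eq:Jacobi}
\end{align}

\subsection{Braid symmetries and PBW generators}

The $\K$-algebra $\Ahat$ has generators $f_{i,m}$ of degree
$(-1)^m\alpha_i$, for $i\in I$ and $m\in\mathbb Z$. Its relations are the
quantum Serre relations for each fixed $m$, together with
\begin{equation}\label{eq:boson}
[f_{i,m},f_{j,n}]_q=\delta_{ij}\delta_{n,m+1}\zeta_i\qquad(m<n).
\end{equation}
By \cite[Theorem~3.1]{KKOP-braid}, there are automorphisms $\T_j$ of $\Ahat$
such that $\T_j(f_{j,m})=f_{j,m+1}$ and, for $i\ne j$ and $n=-c_{ji}$,
\begin{equation}\label{eq:braid}
\begin{aligned}
\T_j(f_{i,m})
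&=\frac{q_j^{n/2}}{\zeta_j^{\,n}[n]_{q_j}!}
 \sum_{a=0}^n(-q_j)^a\begin{bmatrix}n\\a\end{bmatrix}_{q_j}
 f_{j,m}^{\,n-a}f_{i,m}f_{j,m}^{\,a}\\
&=\frac{q_j^{n/2}}{\zeta_j^{\,n}[n]_{q_j}!}\,
 \underbrace{[f_{j,m},\ldots[f_{j,m}}_{n},f_{i,m}]_q\ldots]_q.
\end{aligned}
\end{equation}
The second equality is the $q$-binomial theorem. The map $\T_j$ acts on
degrees by $s_j$, so it preserves $[\ ,\ ]_q$. It maps the subalgebra
$\Ahat_{\ge1}$ generated by the $f_{i,m}$ with $m\ge1$ into itself.

The relations of $\Ahat$ are preserved by the \emph{bar involution}, the
anti-automorphism that fixes each $f_{i,m}$ and inverts $q^{1/2}$. It
multiplies the prefactor in \eqref{eq:braid} by $(-q_j)^n$ and the sum by
$(-q_j)^{-n}$. Hence it commutes with every $\T_j$.

Fix a positive word $\ii=(i_1,\ldots,i_r)$ for $b$, and put
\[
w_k=s_{i_1}\cdots s_{i_k},\qquad
\gamma_k=w_{k-1}\alpha_{i_k},\qquad
x_k=\T_{i_1}\cdots\T_{i_{k-1}}(f_{i_k,0}).
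\]
Then $x_k$ is bar-invariant of degree $\gamma_k$, and
\begin{equation}\label{eq:roots}
\begin{gathered}
(\gamma_k,\gamma_k)=2d_{i_k},\qquad
w_{k-1}\varpi_i-w_k\varpi_i=\delta_{i,i_k}\gamma_k,\\
(w_{k-1}\varpi_i,\gamma_k)=-(w_k\varpi_i,\gamma_k)=\delta_{i,i_k}d_i.
\end{gathered}
\end{equation}
The generators used in \cite{Bi,KKOP-braid} are
$P_k^{\ii}=q_{i_k}^{1/2}x_k$. An \emph{interval} is a set
$J=[k,l]\subseteq[1,r]$ with $k\le l+1$; it is empty if $k=l+1$. Let $R_J$
be the $\K$-algebra generated by the $x_p$ with $p\in J$, so that
$\Ahat(b)=R_{[1,r]}$.

\begin{theorem}[{\cite[Corollary~4.9 and Proposition~4.13]{KKOP-braid}}]
\label{thm:PBW}
The monomials $x^{\mathbf a}=x_r^{a_r}\cdots x_1^{a_1}$, for
$\mathbf a\in\mathbb N^r$, form a $\K$-basis of $\Ahat(b)$. For $k<l$, one
has $[x_k,x_l]_q\in R_{[k+1,l-1]}$.
\end{theorem}

The standard integral form is
$\Ahat_{\A}(b)=\bigoplus_{\mathbf a}\A x^{\mathbf a}$. It is also the
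$\A$-span of the global basis of $\Ahat(b)$
\cite[Corollary~4.11]{KKOP-braid}, but we do not use this description.

\subsection{Leading terms}

By Theorem~\ref{thm:PBW}, each $R_J$ is an iterated Ore extension of $\K$,
hence a Noetherian domain. Let $F$ be the division ring of fractions of
$\Ahat(b)$, and let $F_J\subseteq F$ be that of $R_J$. For
$\mu\in\mathsf P$, the automorphism $K_\mu(u)=q^{(\mu,|u|)}u$ of $\Ahat(b)$
extends to $F$, as does the bar involution. We call $u\in F$
\emph{homogeneous of degree} $\beta\in Q$ if $K_\mu(u)=q^{(\mu,\beta)}u$ for
all $\mu$.

The map $\partial(u)=ux_p-x_pK_{-\gamma_p}(u)$ equals $[u,x_p]_q$ on
homogeneous elements and satisfies
$\partial(uv)=u\partial(v)+\partial(u)K_{-\gamma_p}(v)$. Its kernel is
therefore a division subalgebra of $F$. Moreover, it preserves $R_J$ and
$F_J$ as soon as it sends their generators into $R_J$. Applying this remark
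and its mirror image to Theorem~\ref{thm:PBW}, we get
\begin{equation}\label{eq:LS}
[u,x_{l+1}]_q,\ [x_{k-1},u]_q\in F_{[k,l]}
\qquad\text{for homogeneous }u\in F_{[k,l]},
\end{equation}
and the same statement with $R$ in place of $F$.

Consider the quantum torus over $\K$ with bar-invariant generators $t_k$ of
degree $\gamma_k$ and relations
\begin{equation}\label{eq:torus}
t_kt_l=q^{-(\gamma_k,\gamma_l)}t_lt_k\qquad(k<l).
\end{equation}
Put $t^{\mathbf a}=t_r^{a_r}\cdots t_1^{a_1}$. Order $\mathbb Z^r$
lexicographically, starting from the last coordinate. The \emph{leading
term} of $u=\sum c_{\mathbf a}x^{\mathbf a}\ne0$ is
$\LT(u)=c_{\mathbf a}t^{\mathbf a}$, where $\mathbf a$ is the largest
exponent that occurs. For homogeneous $u\in R_{[1,r-1]}$, we have
$ux_r\in q^{-(|u|,\gamma_r)}x_ru+R_{[1,r-1]}$. Induction on $r$ thus gives
$\LT(uv)=\LT(u)\LT(v)$, and $\LT$ extends multiplicatively to $F^\times$.

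Passing to a common denominator shows that the usual rule for sums holds in
$F$. The larger leading term prevails, leading terms with the same exponent
add, and the exponent drops if they cancel. The map $\LT$ commutes with
$K_\mu$ and with the bar involution, and for $u\in F_J$ it involves only the
$t_p$ with $p\in J$. We call $u\in F^\times$ \emph{monic} if
$\LT(u)\doteq t^{\mathbf a}$ for some $\mathbf a\in\mathbb Z^r$.

We say that $u\in F$ has \emph{type $\mu$ on $J$} if $uv=K_{-\mu}(v)u$ for
all $v\in F_J$. For homogeneous $v$ this reads
\[
uv=q^{-(\mu,|v|)}vu,
\]
and it suffices to check it on generators of the division algebra $F_J$.
Types add under multiplication, and only the pairing of $\mu$ with $Q$
matters.

\begin{lemma}\label{lem:rigidity}
Two nonzero homogeneous elements of $F_J$ with the same degree and the same
type on $J$ are proportional over $\K$.
\end{lemma}

\begin{proof}
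Their ratio $z$ has degree zero and commutes with $F_J$. Write
$\LT(z)=ct^{\mathbf a}$. Suppose that $\mathbf a\ne0$, and let $p\in J$ be
the largest index with $a_p\ne0$. The monomial $t_p^{-a_p}t^{\mathbf a}$ has
degree $-a_p\gamma_p$ and involves only indices below $p$. So
$t^{\mathbf a}t_p=q^{a_p(\gamma_p,\gamma_p)}t_pt^{\mathbf a}$, which
contradicts $zx_p=x_pz$. Hence $\mathbf a=0$. If $z\ne c$, the same argument
applies to $z-c$, whose leading exponent is smaller than $0$. Therefore
$z=c$.
\end{proof}

\section{Quantum minors and $T$-systems}\label{sec:minors}

\subsection{Construction of the minors}

\begin{proposition}\label{pro:minors}
For $i\in I$ and an interval $J=[k,l]$, there is a unique homogeneous element
$D_i(J)=D_i[k,l]$ of $R_J$ that has type $(w_{k-1}+w_l)\varpi_i$ on $J$ and
has bar-invariant leading term
\[
\LT D_i(J)\doteq\prod_{p\in J,\ i_p=i}t_p.
\]
It is bar-invariant of degree $(w_{k-1}-w_l)\varpi_i$. Suppose that $J$ is
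nonempty, let $(p,\varepsilon)$ be $(l,1)$ or $(k,-1)$, and put
$J'=J\setminus\{p\}$ and $D=D_i(J')$.
\begin{enumerate}
\item If $i_p\ne i$, then $D_i(J)=D$.
\item If $i_p=i$, then $D_i(J)\doteq Dy$, where $y\in x_p+F_{J'}$ has degree
$\gamma_p$, leading term $t_p$, and type $-\varepsilon\gamma_p$ on $J'$.
\item If $i_p=i$ and $\varepsilon=1$, then
$D_i(J)\doteq Dv-\zeta_i^{-1}[D,v]_q$ for every $v\in x_l+F_{J'}$ of degree
$\gamma_l$.
\end{enumerate}
\end{proposition}

\begin{proof}
The leading term determines the degree, by \eqref{eq:roots}. Uniqueness then
follows from Lemma~\ref{lem:rigidity}. The bar involution preserves degrees
and types, so uniqueness gives bar-invariance.

We prove existence and (1)--(3) by induction on the size of $J$, starting
from $D_i(\emptyset)=1$. Put $x=x_p$, $\gamma=\gamma_p$ and
$\delta=\delta_{i,i_p}$. Let $\mu$ be the type prescribed for $D$, namely
$(w_{k-1}+w_{l-1})\varpi_i$ if $\varepsilon=1$ and $(w_k+w_l)\varpi_i$ if
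$\varepsilon=-1$. By \eqref{eq:roots}, the type required of $D_i(J)$ is
$\mu-\varepsilon\delta\gamma$, and
\begin{equation}\label{eq:exponent}
(\mu-\varepsilon|D|,\gamma)=2\varepsilon\delta d_i.
\end{equation}
By \eqref{eq:LS}, every homogeneous $u\in F_{J'}$ satisfies
\begin{equation}\label{eq:endpoint}
xu-q^{\varepsilon(\gamma,|u|)}ux\in F_{J'}.
\end{equation}
The automorphism $\theta(u)=DK_\mu(u)D^{-1}$ of $F$ fixes $F_{J'}$
pointwise. Applying it to \eqref{eq:endpoint} shows that
\[
z=\theta(x)-x
\]
has type $-\varepsilon\gamma$ on $J'$. This element has degree $\gamma$.
Taking $u=D$ in \eqref{eq:endpoint} and using \eqref{eq:exponent} gives
$\theta(x)\in q_i^{2\varepsilon\delta}x+F_{J'}$. The same computation in the
torus gives $\LT\theta(x)=q_i^{2\varepsilon\delta}t_p$.

If $\delta=0$, then $z\in F_{J'}$, so its type forces
$z^2=q^{\varepsilon(\gamma,\gamma)}z^2$. Thus $z=0$, which means that $D$ has
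type $\mu$ on all of $J$. This proves (1).

If $\delta=1$, put $y=z/(q_i^{2\varepsilon}-1)$. Then $y\in x+F_{J'}$ and
$\LT(y)=t_p$. Moreover,
\begin{equation}\label{eq:recursion}
Dy\doteq yD=\frac{q^{(\mu,\gamma)}Dx-xD}{q_i^{2\varepsilon}-1}\in R_J.
\end{equation}
The product $Dy$ has type $\mu-\varepsilon\gamma$ on $J'$. The type of $y$
and \eqref{eq:exponent} give
\[
(Dy)y=q^{-\varepsilon(|D|,\gamma)}y(Dy)
=q^{-(\mu-\varepsilon\gamma,\gamma)}y(Dy).
\]
Since $y$ and $F_{J'}$ generate $F_J$, the element $Dy$ has this type on
$J$. Rescaling it by a power of $q^{1/2}$ proves (2).

For (3), note that $\theta$ fixes $v-x$, so we may replace $x$ by $v$ in
\eqref{eq:recursion}. Now substitute $vD=q^{(|D|,\gamma)}(Dv-[D,v]_q)$ and
use \eqref{eq:exponent}.
\end{proof}

In particular, $D_{i_k}[k,k]=x_k$. By the definition of type, minors on
nested intervals commute up to a power of $q$.

\subsection{The $T$-system}

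Fix $k<l$ with $i_k=i_l=i$. Put $S=[k+1,l-1]$ and $E=D_i(S)$.
Proposition~\ref{pro:minors}(2) gives homogeneous elements $\xi\in x_k+F_S$
and $\eta\in x_l+F_S$, with leading terms $t_k$ and $t_l$, such that
\[
D_i[k,l-1]\doteq E\xi,\qquad D_i[k+1,l]\doteq E\eta.
\]
Their types on $S$ are $\gamma_k$ and $-\gamma_l$. Equivalently,
$[\xi,u]_q=[u,\eta]_q=0$ for homogeneous $u\in F_S$. Define
\[
\Gamma=\zeta_i^{-1}[\xi,\eta]_q=\zeta_i^{-1}[\xi,x_l]_q.
\]
It lies in $F_S$ by Theorem~\ref{thm:PBW} and \eqref{eq:LS}. By
\eqref{eq:Leibniz} we have $[E\xi,\eta]_q=\zeta_iE\Gamma$, so
Proposition~\ref{pro:minors}(3) with $v=\eta$ gives
\begin{equation}\label{eq:determinant}
D_i[k,l]\doteq E(\xi\eta-\Gamma).
\end{equation}

\begin{lemma}\label{lem:monic}
The element $\Gamma$ is nonzero and monic.
\end{lemma}

\begin{proof}
We use induction on $l-k$, for all words at once. Put $j=i_{l-1}$.

\emph{Case $j=i$.} Here $x_{l-1}$ and $x_l$ are the images of $f_{i,0}$ and
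$f_{i,1}$ under $\T_{i_1}\cdots\T_{i_{l-2}}$, so $[x_{l-1},x_l]_q=\zeta_i$.
If $l=k+1$, then $\xi=x_k$ and $\Gamma=1$. This starts the induction.

Assume that $l>k+1$. For $p\le l-2$, the inverse of $\T_{i_1}\cdots\T_{i_p}$
sends $x_p$ to $f_{i_p,-1}$ and $x_l$ into $\Ahat_{\ge1}$. Thus
$[x_p,x_l]_q=0$ by \eqref{eq:boson}, and hence $[u,x_l]_q=0$ for all
homogeneous $u\in F_{[1,l-2]}$. Mark with a prime the elements attached to
the pair $(k,l-1)$. Since $\xi$ commutes with $E$ and $E'$ up to powers of
$q$, formula \eqref{eq:determinant} for that pair gives
\[
\xi\doteq(E')^{-1}D_i[k,l-1]\,D_i[k+1,l-1]^{-1}E'
\doteq\xi'-\Gamma'(\eta')^{-1}.
\]
The elements $\xi'$, $\Gamma'$ and $\eta'-x_{l-1}$ lie in $F_{[1,l-2]}$.
Therefore $[\eta',x_l]_q=\zeta_i$, and \eqref{eq:Leibniz} gives
$[(\eta')^{-1},x_l]_q\doteq-\zeta_i(\eta')^{-2}$. It follows that
$\Gamma\doteq\Gamma'(\eta')^{-2}$, which is monic by induction.

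\emph{Case $j\ne i$.} We compare $\ii$ with the word
$\ii'=(i_1,\ldots,i_{l-2},i)$. The two words share $R'=R_{[k,l-2]}$ and
$F'=F_{[k,l-2]}$. By Proposition~\ref{pro:minors}(1), the elements $E$ and
$E\xi$ lie in $R'$, and the pair $(k,l-1)$ of $\ii'$ has the same $E$ and
$\xi$. Let $\Gamma'\in F'$ be the element attached to that pair. Put
\[
n=-c_{ji},\qquad z=x_{l-1},\qquad
y_0=\T_{i_1}\cdots\T_{i_{l-2}}(f_{i,0}),\qquad y_{m+1}=[z,y_m]_q.
\]
Thus $y_0$ is the last PBW generator of $\ii'$, and
$(|z|,|y_m|)=(2m-n)d_j$. By \eqref{eq:braid},
$y_n\doteq\zeta_j^{\,n}[n]_{q_j}!\,x_l$.

In the ring $\bigoplus_{m\ge0}F'z^m$, write $v\equiv cz^m$ if
$v-cz^m\in\sum_{a<m}F'z^a$. By \eqref{eq:LS}, we have
$zu\equiv q^{(|z|,|u|)}uz$ for homogeneous $u\in F'$. If $u\in R'$, then
$[u,z]_q$ and $[u,y_0]_q$ lie in $R'$, by \eqref{eq:LS} for the two words.
Induction on $m$, using \eqref{eq:Jacobi}, now shows that every homogeneous
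$u\in R'$ satisfies
\[
[u,y_m]_q\equiv\kappa_m[u,y_0]_q\,z^m,\qquad
\kappa_0=1,\quad\kappa_{m+1}=(q_j^{-n}-q_j^{n-2m})\kappa_m.
\]
Indeed, the term $[[u,z]_q,y_m]_q$ of \eqref{eq:Jacobi} has degree at most
$m$ in $z$, and the other two terms contribute $q_j^{-n}$ and
$-q_j^{n-2m}$. Since
\[
\kappa_n=q_j^{-n^2}\prod_{a=1}^n(1-q_j^{2a})\doteq\zeta_j^{\,n}[n]_{q_j}!,
\]
we obtain $[u,x_l]_q\equiv q^e[u,y_0]_q\,z^n$, where $e\in\frac12\mathbb Z$
does not depend on $u$. Apply this to $u=E\xi$ and $u=E$. Using
\eqref{eq:Leibniz} for both words and $\gamma_l=|y_0|+n|z|$, we find
\[
\begin{aligned}
\zeta_iE\Gamma
&=[E\xi,x_l]_q-q^{-(\gamma_k,\gamma_l)}[E,x_l]_q\,\xi\\
&\equiv q^e\bigl([E\xi,y_0]_q-q^{-(\gamma_k,|y_0|)}[E,y_0]_q\,\xi\bigr)z^n
=q^e\zeta_iE\Gamma'z^n.
\end{aligned}
\]
By induction $\Gamma'$ is monic, and hence so is $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:T-system}
If $k<l$ and $i_k=i_l=i$, then
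\[
D_i[k,l-1]\,D_i[k+1,l]
=q^\bullet D_i[k+1,l-1]\,D_i[k,l]
+q^\bullet\prod_{j\ne i}D_j[k+1,l-1]^{-c_{ji}}.
\]
\end{theorem}

\begin{proof}
The element $\Gamma=\zeta_i^{-1}[\xi,\eta]_q$ has degree $\gamma_k+\gamma_l$
and type $\gamma_k-\gamma_l$ on $S$. Put $\nu=\sum_{j\in I}c_{ji}\varpi_j$.
The product $\prod_{j\in I}D_j(S)^{-c_{ji}}$ has degree $(w_{l-1}-w_k)\nu$
and type $-(w_k+w_{l-1})\nu$ on $S$. The weight $\nu-\alpha_i$ is orthogonal
to $Q$ and hence fixed by $W$, so we may replace $\nu$ by $\alpha_i$ here.
As $w_k\alpha_i=-\gamma_k$ and $w_{l-1}\alpha_i=\gamma_l$, the two elements
have the same degree and type. Both are monic, so Lemma~\ref{lem:rigidity}
gives
\begin{equation}\label{eq:Gamma}
\Gamma\doteq E^{-2}\prod_{j\ne i}D_j(S)^{-c_{ji}}.
\end{equation}
Up to $q^\bullet$, the left side of the theorem is
$E^2\xi\eta=E^2(\xi\eta-\Gamma)+E^2\Gamma$. It remains to insert
\eqref{eq:determinant} and \eqref{eq:Gamma}.
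\end{proof}

Up to $q^\bullet$, the ratio of the second summand of the $T$-system to the
first has leading term
\[
\tau_{kl}=t_k^{-1}t_l^{-1}\prod_{k<p<l}t_p^{-c_{i_pi}}.
\]

\begin{lemma}\label{lem:tau}
The monomial $\tau=\tau_{kl}$ has degree zero. It commutes with $\LT D_j(J)$
unless $j=i$ and $J$ contains exactly one of $k,l$. If $k\in J$ and
$l\notin J$, then $\tau\cdot\LT D_i(J)=q_i^2\,\LT D_i(J)\cdot\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gamma}, $\tau\doteq\LT(\Gamma(\xi\eta)^{-1})$. The elements
$\Gamma$ and $\xi\eta$ have the same degree and the same type on $S$. So
$\tau$ has degree zero and commutes with $t_p$ for $p\in S$. Having degree
zero, it also commutes with $t_p$ for $p\notin[k,l]$, by \eqref{eq:torus}.
The monomial $t_k\tau$ has degree $\gamma_k$ and involves only indices above
$k$, so $\tau t_k=q_i^2t_k\tau$. Likewise $\tau t_l=q_i^{-2}t_l\tau$. The
lemma follows from the formula for $\LT D_j(J)$.
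\end{proof}

\section{Quantum cluster structures}\label{sec:cluster}

\subsection{Minors as cluster variables}

Put $Z_k=D_{i_k}[1,k]$. For $k<l$, the type of $Z_l$ and the degree of $Z_k$
give $Z_kZ_l=q^{(\Lambda_{\ii})_{kl}}Z_lZ_k$, with $\Lambda_{\ii}$ as in
\eqref{eq:word-seed}. The leading exponents of the $Z_k$ form a basis of
$\mathbb Z^r$, so their Laurent monomials are linearly independent. They
generate $F$ by Proposition~\ref{pro:minors}. We may therefore take $F$ as
the ambient division algebra of $\mathbf s(\ii)$, with
$\M_{\ii}(e_k)=Z_k$. The frozen variables are the minors $D_j[1,r]\ne1$.

\begin{lemma}\label{lem:seeds}
The word seed is compatible, with $\rho_k=2d_{i_k}$. In every seed $(\M,B)$
obtained from it by mutations, all $\M(\mathbf a)$ are homogeneous and
bar-invariant, and $\M(\mathbf b)$ has degree zero for each column
$\mathbf b$ of $B$.
\end{lemma}

\begin{proof}
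Let $k$ be mutable, and put $i=i_k$ and $l=k^+$. By \eqref{eq:word-seed},
the $k$th column $\mathbf b_k$ of $B_{\ii}$ satisfies
\[
\M_{\ii}(\mathbf b_k)\doteq D_i[1,k-1]\,D_i[1,l]^{-1}
\prod_{j\ne i}\bigl(D_j[1,k]^{-1}D_j[1,l]\bigr)^{-c_{ji}}.
\]
Its leading term is $q^\bullet\tau_{kl}$. Laurent monomials in one seed have
the same degrees and commutation factors as their leading terms. By
Lemma~\ref{lem:tau}, $\M_{\ii}(\mathbf b_k)$ has degree zero and satisfies
\eqref{eq:compatible} with $\rho_k=2d_i$. This settles the initial seed.

If the assertions hold for a seed, then \eqref{eq:exchange} writes the
mutated variable as a sum of two bar-invariant elements of the same degree.
In the notation of the appendix, the row $g$ of degrees of the cluster
variables becomes $g'=g\mathsf E$, and $g'B'=gB\mathsf F=0$. So the
assertions hold for the mutated seed.
\end{proof}

\begin{proposition}\label{pro:mutation}
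Every minor $D_j(J)\ne1$ is a cluster variable of $\mathbf s(\ii)$, possibly
frozen. In particular, so is every $x_k$.
\end{proposition}

\begin{proof}
A \emph{chain} is a sequence of intervals
$\emptyset=J_0\subset J_1\subset\cdots\subset J_r=[1,r]$ in which $J_m$ has
$m$ elements. Call it \emph{realized} if its minors $D_j(J_m)\ne1$ are
exactly the variables of a seed $(\M,B)$ obtained from $\mathbf s(\ii)$ by
mutations, the variable at each vertex $p$ having subscript $j=i_p$. The
chain $J_m=[1,m]$ is realized by the initial seed.

For $k<l$, the \emph{move} $(k,l)$ applies to a chain containing
\[
[k+1,l-1]\subset[k,l-1]\subset[k,l],
\]
and replaces the middle interval by $[k+1,l]$. Start from the initial chain,
and for $k=1,\ldots,r-1$ in turn apply the moves $(k,k+1),\ldots,(k,r)$.
Every interval occurs along the way. So it suffices to show that a move takes
a realized chain to a realized chain.

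Unless $j=i_k=i_l$, Proposition~\ref{pro:minors}(1) shows that each of
$D_j[k,l-1]$ and $D_j[k+1,l]$ equals $D_j[k+1,l-1]$ or $D_j[k,l]$. If
$i_k\ne i_l$, the set of minors is therefore unchanged. If $i_k=i_l=i$, the
only change is that $X=D_i[k,l-1]$ is replaced by $X'=D_i[k+1,l]$. Write
$X=\M(e_p)$, so that $i_p=i$. The vertex $p$ is mutable, since
$X\ne D_i[1,r]$.

The minors on the right side of Theorem~\ref{thm:T-system} all belong to the
old chain. Hence
\[
X'=q^\bullet\M(\mathbf u-e_p)+q^\bullet\M(\mathbf v-e_p),
\]
where $\mathbf u\ne\mathbf v$ are vectors in $\mathbb N^r$ with disjoint
supports and $\LT\M(\mathbf v-\mathbf u)\doteq\tau_{kl}$. The two monomials
are linearly independent, and they and $X'$ are bar-invariant. So both
factors $q^\bullet$ equal $1$.

The only interval of the old chain that contains exactly one of $k,l$ is
$[k,l-1]$. By Lemma~\ref{lem:tau}, $\M(\mathbf v-\mathbf u)$ has degree
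zero, commutes with every variable of the seed other than $X$, and satisfies
$\M(\mathbf v-\mathbf u)X=q_i^2X\M(\mathbf v-\mathbf u)$. By
Lemma~\ref{lem:seeds}, the same holds for $\M(\mathbf b_p)$, where
$\mathbf b_p$ is the $p$th column of $B$. Their ratio is central in $F$ of
degree zero, so it is a scalar by Lemma~\ref{lem:rigidity}. Thus
$\mathbf b_p=\mathbf v-\mathbf u$, and $X'$ is the variable obtained by
mutation at $p$.
\end{proof}

\subsection{The integral form}

Let $\mathcal U_{\ii}$ be the $\A$-algebra of all $u\in F$ such that
\begin{enumerate}
\item $u$ is a Laurent polynomial over $\A$ in $Z_1,\ldots,Z_r$, with no
negative power of a frozen variable;
\item for each mutable $k$, $u$ is a Laurent polynomial over $\A$ in the
variables of $\mu_k(\mathbf s(\ii))$.
\end{enumerate}
It contains the upper cluster algebra. We write $Z_k'$ for the new variable
of $\mu_k(\mathbf s(\ii))$.

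\begin{lemma}\label{lem:upper}
If $0\ne u\in\mathcal U_{\ii}$, then $\LT(u)=ct^{\mathbf a}$ with $c\in\A$
and $\mathbf a\in\mathbb N^r$.
\end{lemma}

\begin{proof}
We use induction on $r$; for $r=0$ we have $\mathcal U_{\ii}=\A$. Put
$\ii'=(i_1,\ldots,i_{r-1})$ and $p=r^-$, with the convention $Z_p=1$ if
$p=-\infty$. Then $\LT(Z_r)\doteq\LT(Z_p)t_r$. Since $Z_r$ is frozen, we can
write
\[
u=\sum_{n=0}^Nu_nZ_r^n,\qquad u_n\in F_{[1,r-1]},\quad u_N\ne0.
\]
Leading terms show that the integer powers of $Z_r$ are linearly independent
over $F_{[1,r-1]}$, and that $\LT(u)\doteq\LT(u_NZ_p^N)\,t_r^N$. It
therefore suffices to prove that $u_NZ_p^N\in\mathcal U_{\ii'}$.

By \eqref{eq:word-seed}, the last row of $B_{\ii}$ is zero except for
$b_{rp}=-1$ when $p\ne-\infty$. Deleting this row, and the column $p$ if
there is one, leaves $B_{\ii'}$. So for mutable $k\ne p$, the variable $Z_k'$
lies in $F_{[1,r-1]}$ and is the same for both words. Comparing coefficients
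of $Z_r^N$, we see that $u_N$ satisfies (1) and (2) for $\ii'$, except that
the new frozen variable $Z_p$ may occur in (1) with negative exponents. It
remains to show, for $p\ne-\infty$, that these exponents are at least $-N$.

Let $\mathcal L$ be the $\A$-algebra generated by the $Z_k^{\pm1}$ with
$k\ne p$. By (1) and (2),
\[
u=\sum_{m\in\mathbb Z}c_mZ_p^{-m}=\sum_{m\in\mathbb Z}c_m'(Z_p')^m,
\qquad c_m,c_m'\in\mathcal L.
\]
The exchange relation gives $(Z_p')^m=\pi_mZ_p^{-m}$ with
$\pi_m\in\operatorname{Frac}\mathcal L$. The powers of $Z_p$ are linearly
independent over $\operatorname{Frac}\mathcal L$, so $c_m=c_m'\pi_m$. For
$m>0$, the element $\pi_m$ is a product of $m$ binomials in $\mathcal L$.
Since $b_{rp}=-1$, the two terms of each binomial have $Z_r$-exponents $0$
and $1$. As $\mathcal L$ is a domain, the largest and smallest
$Z_r$-exponents of a nonzero $c_m$ differ by at least $m$. Both lie in
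$[0,N]$, so $m\le N$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be any symmetrizable generalized Cartan matrix, and let $\ii$ be any
positive word for $b$. With the variables of $\mathbf s(\ii)$ identified
with $Z_1,\ldots,Z_r$, we have
\[
\Ahat_{\A}(b)=\mathcal A_{\A}(\mathbf s(\ii))
=\mathcal U_{\A}(\mathbf s(\ii)).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{pro:mutation} and the Laurent phenomenon give
\[
\Ahat_{\A}(b)\subseteq\mathcal A_{\A}(\mathbf s(\ii))
\subseteq\mathcal U_{\A}(\mathbf s(\ii))\subseteq\mathcal U_{\ii}.
\]
Let $0\ne u\in\mathcal U_{\ii}$, and write $\LT(u)=ct^{\mathbf a}$ as in
Lemma~\ref{lem:upper}. Then $u-cx^{\mathbf a}$ lies in $\mathcal U_{\ii}$,
and it is zero or has a smaller leading exponent. Since $\mathbb N^r$ is
well ordered, induction gives $u\in\Ahat_{\A}(b)$.
\end{proof}

\begin{example}[A rank-two example]
Let $\ii=(i,j,i)$ with $j\ne i$, and put $n=-c_{ji}$. For $(k,l)=(1,3)$ we
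have $E=1$, $\xi=x_1$ and $\eta=x_3$. The proof of Lemma~\ref{lem:monic}
reduces to the word $(i,i)$, and with \eqref{eq:Gamma} it gives
$\Gamma=q_j^{-n^2/2}x_2^n$. Hence
\[
Z_1=x_1,\qquad Z_2=x_2,\qquad
Z_3=q_i^{-1}\bigl(q_j^{n^2/2}x_1x_3-x_2^n\bigr).
\]
The only exchange column is $(0,n,-1)^{\mathsf t}$, and mutation at the first
vertex produces $x_3$.
\end{example}

\section{Thickening and integral comparison}\label{sec:thickening}

Assume that $r\ge1$. Extend $C$ and the $d_i$ to any symmetrizable
generalized Cartan matrix on $I\sqcup\{\infty_1,\ldots,\infty_{r-1}\}$. Put
\[
\jj=(i_1,\infty_1,i_2,\ldots,\infty_{r-1},i_r),
\]
and mark with a tilde the objects attached to $\jj$, including its braid
$\widetilde b$. For the extension chosen in \cite{Bi}, this word is reduced.
In that case $\Ahat_{\A}(\widetilde b)$ is the integral quantum unipotent
coordinate ring of $\jj$, and the $\widetilde x_s$ are its dual PBW
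generators up to powers of $q^{1/2}$ \cite{KKOP-braid}.

The element $H_p=\widetilde x_{2p}=\widetilde D_{\infty_p}[1,2r-1]$ is a
frozen variable and has a type on the whole word. The degrees of the $H_p$
are unitriangular in the $\alpha_{\infty_p}$ modulo $Q$. So for each nonzero
homogeneous $u\in\widetilde F$, there is a unique monic bar-invariant Laurent
monomial $H$ in the $H_p$ with $|uH|\in Q$. Write $Hu=q^euH$ and set
$u^\circ=q^{e/2}uH$. Since $H$ and $e$ depend only on $|u|$, the map
$u\mapsto u^\circ$ is additive in each degree. It commutes with the bar
involution, and satisfies $(uv)^\circ\doteq u^\circ v^\circ$ and
$H_p^\circ=1$.

Let $L_0$ be the part of
$\Ahat_{\A}(\widetilde b)[H_1^{-1},\ldots,H_{r-1}^{-1}]$ with degrees in
$Q$, and put $Y_k=\widetilde x_{2k-1}^{\,\circ}$. Moving the $H_p$ to the
right in the PBW basis shows that the ordered monomials in the $Y_k$ form an
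$\A$-basis of $L_0$.

\begin{corollary}\label{cor:thickening}
There is an isomorphism $\Phi:\Ahat_{\A}(b)\xrightarrow{\sim}L_0$ with
$\Phi(x_k)=Y_k$. It sends each quantum cluster monomial to $u^\circ$ for a
quantum cluster monomial $u$ of $\mathbf s(\jj)$.
\end{corollary}

\begin{proof}
First erase the $m$th letter of an arbitrary word. For $p\ne m$, the root
$\gamma_p$ becomes $\gamma_p+n_p\gamma_m$, where $n_p=0$ for $p<m$ and
$n_p=-2(\gamma_m,\gamma_p)/(\gamma_m,\gamma_m)$ for $p>m$. The monomials
$t_pt_m^{n_p}$ have these degrees and satisfy \eqref{eq:torus} for the
shorter word. This is immediate for a pair $p<p'$ with $p<m$, and for
$m<p<p'$ it follows from
$n_{p'}(\gamma_m,\gamma_p)=n_p(\gamma_m,\gamma_{p'})$. Erasing the letters
$\infty_p$ of $\jj$ one at a time, we find that the $\LT(Y_k)$ satisfy
\eqref{eq:torus} for $\ii$.

The elements $\widetilde Z_{2k-1}^{\,\circ}$ commute up to powers of $q$,
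and their leading terms are $q^\bullet\prod_{p\le k,\,i_p=i_k}\LT(Y_p)$.
Hence $Z_k\mapsto\widetilde Z_{2k-1}^{\,\circ}$ defines an embedding
$\Phi:F\to\widetilde F$.

Identify the vertex $k$ with $2k-1$. Then $B_{\ii}$ is obtained from
$B_{\jj}$ by deleting the even rows, which are frozen, and this relation
persists under mutation. Suppose that two corresponding seeds satisfy
$\Phi(\M(e_k))=\widetilde\M(e_{2k-1})^\circ$ for all $k$. If $\mathbf a$
consists of the odd coordinates of $\widetilde{\mathbf a}$, then
$\Phi(\M(\mathbf a))=\widetilde\M(\widetilde{\mathbf a})^\circ$, because both
sides are bar-invariant and agree up to $q^\bullet$. By \eqref{eq:exchange},
the supposition passes to the mutated seeds. It therefore holds for all
corresponding seeds, which proves the assertion on cluster monomials.

Finally, the moves in Proposition~\ref{pro:mutation} preserve the number of
factors in the leading term at each vertex. So a move $(k,l)$ with
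$i_k=i_l=i$ mutates at the $n$th occurrence of $i$, where $n$ is the number
of occurrences of $i$ in $[k,l-1]$. The mutation sequences for $\ii$ and
$\jj$ thus coincide, and $x_k$ corresponds to $\widetilde x_{2k-1}$. Hence
$\Phi(x_k)=Y_k$, and $\Phi$ maps a basis of $\Ahat_{\A}(b)$ onto a basis of
$L_0$.
\end{proof}

\begin{remark}
In symmetric type, \cite[Theorems~1.3 and~1.4]{Bi} go on to combine the
thickening with quiver Hecke categorification and monoidal localization.
We do not reprove those categorical results.
\end{remark}

\appendix
\section{Quantum seeds}\label{sec:appendix}

\subsection{Quantum cluster algebras}

We follow \cite{BZ}. A \emph{toric frame} of a division algebra $F$ over
$\K$ is a map $\M:\mathbb Z^r\to F$ whose values are linearly independent,
generate $F$, and satisfy
\[
\M(\mathbf a)\M(\mathbf a')
=q^{\frac12\mathbf a^{\mathsf t}\Lambda\mathbf a'}\M(\mathbf a+\mathbf a')
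\]
for a skew-symmetric integer matrix $\Lambda$. Each vertex in $[1,r]$ is
declared mutable or frozen. A \emph{quantum seed} $(\M,B)$ consists of a
toric frame and a matrix $B$ with one column $\mathbf b_k\in\mathbb Z^r$ for
each mutable $k$. It must be \emph{compatible}, that is,
$\mathbf b_k^{\mathsf t}\Lambda=\rho_ke_k^{\mathsf t}$ for positive integers
$\rho_k$. Equivalently,
\begin{equation}\label{eq:compatible}
\M(\mathbf b_k)\M(e_p)=q^{\rho_k\delta_{kp}}\M(e_p)\M(\mathbf b_k)
\qquad(1\le p\le r).
\end{equation}
The $\M(e_p)$ are the \emph{cluster variables} of the seed, and the
$\M(\mathbf a)$ with $\mathbf a\in\mathbb N^r$ are its \emph{cluster
monomials}.

The mutation $\mu_k(\M,B)=(\M',B')$ changes only the $k$th variable:
\begin{equation}\label{eq:exchange}
\M'(e_k)=\M(-e_k+[\mathbf b_k]_+)+\M(-e_k+[-\mathbf b_k]_+).
\end{equation}
The new matrix is $B'=\mathsf EB\mathsf F$. Here $\mathsf E$ is the identity
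matrix with $k$th column replaced by $-e_k+[\mathbf b_k]_+$, so
$\mathsf E^2=1$. The matrix $\mathsf F$ is the identity on the mutable
vertices with $k$th row replaced by $(-\delta_{kp}+[-b_{kp}]_+)_p$. The
result is a quantum seed with the same integers $\rho_p$
\cite[Sections~3 and~4]{BZ}.

The \emph{quantum cluster algebra} $\mathcal A_{\A}(\mathbf s)$ is the
$\A$-algebra generated by the variables of all seeds obtained from
$\mathbf s$ by mutations. The \emph{upper cluster algebra}
$\mathcal U_{\A}(\mathbf s)$ consists of the elements that are, in each of
these seeds, Laurent polynomials over $\A$ with no negative power of a frozen
variable. The Laurent phenomenon is the inclusion
\[
\mathcal A_{\A}(\mathbf s)\subseteq\mathcal U_{\A}(\mathbf s).
\]
See \cite[Corollary~5.2]{BZ}, and, for this form without frozen inverses,
\cite[Theorem~2.15]{GY-cluster} and \cite[Section~2]{GY-integral}.

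\subsection{Quantum seeds associated with words}

For a position $k$ of $\ii$, let $k^+$ and $k^-$ be the nearest positions to
its right and left with the same letter, or $+\infty$ and $-\infty$ if there
are none. The vertex $k$ is frozen exactly when $k^+=+\infty$. As in
\cite[Appendix~A]{Bi}, the word seed $\mathbf s(\ii)=(\M_{\ii},B_{\ii})$ is
given by
\begin{equation}\label{eq:word-seed}
\begin{gathered}
b_{pk}=
\begin{cases}
-1,&p=k^+,\\
1,&p=k^-,\\
c_{i_pi_k},&p<k<p^+<k^+,\\
-c_{i_pi_k},&k<p<k^+<p^+,\\
0,&\text{otherwise},
\end{cases}\\
(\Lambda_{\ii})_{kl}
=\bigl((1+w_l)\varpi_{i_l},(1-w_k)\varpi_{i_k}\bigr)\qquad(k<l).
\end{gathered}
\end{equation}
Its compatibility is known (see \cite{Bi,JO}), and is checked again in
Lemma~\ref{lem:seeds}.

\end{document}
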